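\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathptmx}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\pf}{\noindent\textbf{Proof.}\ }
\newcommand{\rk}{\medskip\noindent\textbf{Remark.}\ }
\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}

\title[Smash sums and parking sums]{Smash sums and parking sums are the only sums of open sets satisfying four axioms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find all the associative, translation invariant ways to add two bounded open sets so that the result contains both and has measure at most the sum of their measures. They are the smash sums of the operators $\sum a_{ij}\partial_i\partial_j+b\cdot\nabla-c$ with $a\ge0$, $c\ge0$, and the parking sums. This removes rotation invariance from a uniqueness theorem of Cairns and weakens the remaining hypotheses. We deduce that conservation of measure in that theorem can be replaced by continuity and the rule for adding concentric balls, as Cairns asked.
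\end{abstract}

\maketitle
\tableofcontents

\section{Admissible sums and particle models}

\subsection{Four requirements}\label{intro}

Fix $d\ge1$ and write $\lambda$ for Lebesgue measure. By a \emph{sum} we mean a binary operation $\oplus$ on the bounded open subsets of $\R^d$, where two sets count as the same if they differ by a null set. Equalities and inclusions between open sets are understood up to null sets, unless we say that they hold \emph{literally}. We call a sum \emph{admissible} if it meets four requirements.

\begin{itemize}
\item Inclusion. $A\cup B\subseteq A\oplus B$.
\item Associativity. $(A\oplus B)\oplus C=A\oplus(B\oplus C)$.
\item Translation invariance. $(A+x)\oplus(B+x)=(A\oplus B)+x$ for $x\in\R^d$.
\item No gain of measure. $\lambda(A\oplus B)\le\lambda(A)+\lambda(B)$.
\end{itemize}

Cairns \cite{cairns} proved that the Diaconis--Fulton smash sum is the only sum that is monotone, commutative, associative, translation invariant, invariant under the isometries of the cube, and conserves measure. Here \emph{monotone} means that $A\subseteq A\oplus B$ and that $A\oplus B$ increases with $A$, and \emph{conserving measure} means that $\lambda(A\oplus B)=\lambda(A)+\lambda(B)$. Our requirements follow from these with no use of the cube.

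Our main result, Theorem~\ref{main}, is a complete list of the admissible sums. The list is indexed by two kinds of operators, which we call \emph{generators}.

\begin{itemize}
\item Differential generators. These are the nonzero operators
\[
L\varphi=\sum_{i,j}a_{ij}\partial_i\partial_j\varphi+b\cdot\nabla\varphi-c\varphi
\]
with constant coefficients, where $a$ is a symmetric positive semidefinite matrix, $b\in\R^d$, and $c\ge0$.
\item Parking generators. These are $L\varphi(x)=\varphi(x+v)-\varphi(x)$ with $v\ne0$.
\end{itemize}

Let $L^*$ be the adjoint of $L$, obtained by changing the sign of $b$ or $v$. We will see that there is exactly one bounded open set $Q$ for which the equation
\[
\one_Q=\one_A+\one_B+L^*u
\]
has a bounded solution $u\ge0$ vanishing outside $Q$. Call this set $A\oplus_LB$. The main theorem says:

\begin{quote}
\emph{A sum is admissible if and only if it is $\oplus_L$ for some generator $L$. The sum determines $L$ up to a positive factor. It conserves measure exactly when $L$ is a parking generator or $c=0$.}
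\end{quote}

The ordinary smash sum is $\oplus_\Delta$, and the union is the case $a=0$, $b=0$. The theorem of Cairns follows by looking for the generators that have cubic symmetry.

We also settle two questions from the end of \cite{cairns}. One is whether the smash sum is still unique when conservation of measure is traded for continuity and the formula for the sum of two concentric balls. It is, even without rotation invariance (Theorem~\ref{concentric}). The other is whether concentric balls can add by any rule besides those of the smash sum and the union. There is a one-parameter family of such rules (Theorem~\ref{newrules}).

\rk None of the four requirements can be left out. The intersection fails only inclusion, and the convex hull of the union fails only the bound on measure. For $v\ne0$, the operation $A\cup B\cup((A\cap B)+v)$ fails only associativity: try $D,D,D+v$ with $D$ a small ball. If we take unions in $\{x_1<0\}$ and use the parking sum with $v=(1,0,\dots,0)$ in $\{x_1>0\}$, then only translation invariance fails.

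\subsection{Particle models and earlier work}

Diaconis and Fulton \cite{df} add two finite sets by letting each surplus particle walk at random until it finds a vacant site. Levine and Peres \cite{lp} showed that, for simple random walk on a fine lattice, the result approaches $A\oplus_\Delta B$. They call $u$ the \emph{odometer}, since its discrete version records how much mass leaves each site. In potential theory the same sets are known as quadrature domains \cite{sakai}, and the construction is called partial balayage \cite{gs}.

The other generators have similar meanings. For a differential generator, the surplus diffuses with covariance $2a$, drifts with velocity $b$, and dies at rate $c$, until it finds room. The heat operator appears in this way in the work of Lucas \cite{lucas} on internal diffusion limited aggregation with drift. For a parking generator, the surplus at $x$ tries $x+v,x+2v,\dots$ and takes the first free place, as in the parking problem of Konheim and Weiss \cite{kw}. So the theorem says that the four requirements force an underlying Markov process to exist, and that the only such process that jumps is the deterministic one. Axiomatic descriptions of other operations on sets, such as Minkowski addition, can be found in \cite{ghw}.

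Several of our tools come from \cite{cairns}: the inflation inclusion, its use to control the size of a sum of balls, and the idea of proving a quadrature inequality by a game with a table and a hand. In that game a small ball is pressed against a symmetrized piece of the table, and symmetry is what controls the outcome. Our substitute is Lemma~\ref{chipped}. It compares a press against an arbitrary piece of the table with a press against a whole ball, and shows that they differ only by as much mass as the press leaves on the table for good. The generator is found from the exit distributions of small balls, in the manner of Dynkin's characteristic operator \cite{dynkin}.

The construction of $\oplus_L$ in Section~\ref{construction} uses familiar methods for obstacle problems. We give it in full because $a$ may be degenerate.

\subsection{Monotonicity and commutativity come for free}

Write $B_r(x)$ for the open ball of radius $r$ about $x$, and $B_r=B_r(0)$. If $A\subseteq B$ up to a null set and $A$ is open, then $\overline A\subseteq\overline B$ literally. So the closure of an open set is not affected by our identification, and neither are its diameter and its \emph{inflation}
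\[
A^t=\{x:\operatorname{dist}(x,A)<t\},\qquad t>0.
\]

Call a bounded open set \emph{tame} if its boundary is null. When $C$ is tame we regard $A\setminus C$ as the open set $A\setminus\overline C$. Finite unions, intersections and differences of tame sets are tame.

We use the Vitali covering theorem in the following form \cite[Chapter 2]{mattila}. If $\mathcal R\subseteq(0,\infty)$ has infimum zero and $\varepsilon>0$, then any bounded open set contains finitely many disjoint closed balls, with radii in $\mathcal R$, that fill all but $\varepsilon$ of its measure. In particular it can be approximated from inside by tame sets.

\begin{lemma}\label{basic}
An admissible sum has the following properties.
\begin{enumerate}
\item[(a)] If $A$ and $B$ are disjoint, then $A\oplus B=A\cup B$.
\item[(b)] $\lambda\big((A\oplus B)\setminus(A'\oplus B')\big)\le\lambda(A\setminus A')+\lambda(B\setminus B')$.
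\item[(c)] $A\oplus B=(A\cup B)\oplus(A\cap B)$.
\end{enumerate}
In particular it is monotone, commutative, and continuous for the distance $\lambda(A\mathbin\triangle A')$.
\end{lemma}

\pf Part (a) holds because the sum contains the union and has no more measure.

If $X\subseteq A$ and $Y\subseteq B$ are tame, then (a) and associativity give
\[
A\oplus B=(A\setminus X)\oplus(X\oplus Y)\oplus(B\setminus Y).
\]
So $A\oplus B$ contains $X\oplus Y$, and exceeds it in measure by at most $\lambda(A\setminus X)+\lambda(B\setminus Y)$. Now take $X\subseteq A\cap A'$ and $Y\subseteq B\cap B'$. Then $X\oplus Y$ also lies in $A'\oplus B'$, so the left side of (b) is at most $\lambda(A\setminus X)+\lambda(B\setminus Y)$. Letting $X$ and $Y$ exhaust the intersections proves (b).

By (b), it is enough to prove (c) for tame sets. The sets $P=A\setminus B$, $I=A\cap B$ and $R=B\setminus A$ commute with each other by (a), so
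\[
A\oplus B=P\oplus I\oplus I\oplus R=(P\oplus I\oplus R)\oplus I=(A\cup B)\oplus I.
\]
This is (c).\qed

\medskip
Part (b) is a relative of the link between order preservation and $L^1$ contraction found by Crandall and Tartar \cite{ct}. One consequence is that two admissible sums that agree on tame sets agree everywhere.

\subsection{Inflations and tame sets}

The inclusion in the next lemma is from \cite[Section 1.3]{cairns}.

\begin{lemma}\label{inflation}
For an admissible sum, $(A\oplus B)^t\subseteq A^t\oplus B^t$. The sum of two tame sets is tame.
\end{lemma}

\pf Since $A\oplus B$ is open, its inflation is the union of the countably many translates $(A\oplus B)+x$ with $x\in\mathbb Q^d$ and $|x|<t$. Each of them is $(A+x)\oplus(B+x)$, which lies in $A^t\oplus B^t$.

If $A$ and $B$ are tame, then $\lambda(A^t\setminus A)$ and $\lambda(B^t\setminus B)$ tend to zero with $t$. By Lemma~\ref{basic}(b),
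\[
\lambda(\overline{A\oplus B})\le\lambda(A^t\oplus B^t)\to\lambda(A\oplus B),
\]
so the boundary of $A\oplus B$ is null.\qed

\medskip
The operations in \cite{cairns} are defined on actual open sets and are allowed to take unbounded values, with associativity required only when it makes sense. This gives no extra generality.

\begin{lemma}\label{compare}
Suppose that such an operation conserves measure and is monotone, commutative, associative and translation invariant up to null sets. Then it is an admissible sum.
\end{lemma}

\pf If $A$ and $A'$ differ by a null set, then $(A\cap A')\oplus B$ lies in both $A\oplus B$ and $A'\oplus B$, and all three have the same finite measure. So the operation respects our identification. The proof of the inflation inclusion used only monotonicity in each variable and translation invariance. Hence $(A\oplus B)^1$ has finite measure, which forces $A\oplus B$ to be bounded. The four requirements are now clear.\qed

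\medskip
In the other direction, each class of open sets has a largest member, called \emph{bulky}, and inclusions up to null sets between bulky sets hold literally \cite[Section 1.6]{cairns}. If we always choose the bulky representative of $A\oplus B$, then an admissible sum is literally monotone, commutative and associative, and all of its symmetries hold literally.

\section{The sum attached to a generator}\label{construction}

\subsection{Odometers}

A \emph{weight} is a function $w=\one_{A_1}+\dots+\one_{A_m}$ with the $A_i$ bounded and open. Weights are lower semicontinuous and take integer values.

Fix a generator $L$. An \emph{odometer} for $w$ is a bounded measurable function $u\ge0$ with bounded support such that the distribution
\[
\rho=w+L^*u
\]
is a function, $0\le\rho\le1$, and $\rho=1$ on $\{u>0\}$. Statements about measurable functions are meant almost everywhere. Since the supports are bounded, every $\varphi\in C^\infty(\R^d)$ satisfies
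\begin{equation}\label{test}
\int(\rho-w)\varphi\,dx=\int u\,L\varphi\,dx.
\end{equation}

\begin{theorem}\label{odometer}
Every weight $w$ has exactly one odometer, and the corresponding $\rho$ is the indicator of a bounded open set containing $\{w>0\}$.
\end{theorem}

We prove this separately for the two kinds of generator.

\subsection{Parking generators}

Put $g(x)=w(x)+u(x-v)$, so that $\rho=g-u$. The conditions on $\rho$ say precisely that $u=(g-1)_+$, and then $\rho=\min(g,1)$.

Two odometers therefore satisfy $|u-u'|(x)\le|u-u'|(x-v)$. Iterating this and using the bounded supports, we get $u=u'$. For existence, set
\[
u(x)=\max_{n\ge0}\ \sum_{j=0}^{n-1}\big(w(x-jv)-1\big).
\]
There is an integer $W$ with $\sum_{j\ge0}w(x-jv)\le W$ for all $x$, so the maximum can be restricted to $n\le W$. It follows that $u$ is bounded, has bounded support, is lower semicontinuous, and takes nonnegative integer values. Separating the case $n=0$ from the others gives $u=(g-1)_+$. Finally, $\rho$ is the indicator of the open set $\{g>0\}$. This proves Theorem~\ref{odometer} for parking generators.

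\subsection{Differential generators}

In this subsection $L$ is a differential generator. Note that $L^*$ is one too.

\subsubsection{Uniqueness}

\begin{lemma}\label{barrier}
For each $R$ there is $\psi\in C^\infty(\R^d)$ with $\psi\ge0$ and $L\psi\le-1$ on $\overline{B_R}$.
\end{lemma}

\pf If $c>0$, take $\psi=1/c$. Otherwise there is a vector $\xi$ with $a\xi\cdot\xi+b\cdot\xi>0$. Take $\psi=C_1-C_2e^{\xi\cdot x}$, choosing first $C_2$ and then $C_1$ large.\qed

\begin{lemma}\label{unique}
A weight has at most one odometer.
\end{lemma}

\pf We use the convexity argument behind Kato's inequality. Let $\beta$ be a smooth convex function that is zero on $(-\infty,0]$ and positive on $(0,\infty)$. For smooth $z$,
\[
L^*\beta(z)=\beta'(z)L^*z+\beta''(z)\,a\nabla z\cdot\nabla z+c\big(z\beta'(z)-\beta(z)\big)\ge\beta'(z)L^*z.
\]
If $z$ has compact support in $B_R$, we integrate against $\psi$ from Lemma~\ref{barrier} to get
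\begin{equation}\label{kato}
-\int\beta(z)\,dx\ge\int\psi\,\beta'(z)\,L^*z\,dx.
\end{equation}
By mollification and bounded convergence, \eqref{kato} holds for any $z$ with compact support in $B_R$ such that $z$ and $L^*z$ are bounded functions.

Take $z=u-u'$, the difference of two odometers. Where $z>0$ we have $u>0$, so $L^*z=1-\rho'\ge0$ there. The right side of \eqref{kato} is then nonnegative, and so $\beta(z)=0$. Thus $u\le u'$, and we can exchange their roles.\qed

\subsubsection{A supersolution with bounded support}

A \emph{supersolution} for $w$ is a bounded Borel function $U\ge0$ such that $L^*U$ is a bounded function and $w+L^*U\le1$.

\begin{lemma}\label{super}
Every weight has a supersolution with bounded support.
\end{lemma}

\pf If $a=0$ and $b=0$, take $U=w/c$. Otherwise we may assume $c=0$, because the term $-cU$ only helps.

We claim that there is $\theta>0$ with this property: for every $R$, some nonnegative $V\in C_c^\infty(\R^d)$ has $L^*V\le1$ everywhere and $L^*V\le-\theta$ on $B_R$.

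If $b=0$, choose a nonnegative $V_0\in C_c^\infty$ equal to $1-|x|^2$ near the origin, and let $V_t(x)=t^2V_0(x/t)$. If $b\ne0$, rotate the coordinates so that $b=(|b|,0,\dots,0)$, choose a nonnegative $V_0\in C_c^\infty$ equal to $1+x_1$ near the origin, and let
\[
V_t(x)=t^2V_0(x_1/t^2,x_2/t,\dots,x_d/t).
\]
In both cases $b\cdot\nabla V_t$ and the second derivatives of $V_t$ are bounded uniformly in $t\ge1$. For large $t$, the value of $L^*V_t$ on $B_R$ is $-2\tr a$ in the first case and $-|b|$ in the second. Dividing by a constant that is independent of $t$ proves the claim.

If a function $f$ satisfies $f\le M\one_{B_R}$ with $M>0$, then
\[
f+\frac M{1+\theta}L^*V\le\frac M{1+\theta}\one_{B_{R'}}
\]
for some $R'$. Start with $f=w$ and repeat this until the bound is at most one. The sum of the multiples of the functions $V$ that we used is a supersolution.\qed

\subsubsection{Existence}

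We run a divisible sandpile, as in \cite{lp}, using the resolvent of $L^*$ as the step distribution.

\begin{lemma}\label{exists}
Every weight has a lower semicontinuous odometer $u$, and $u\le U$ for every supersolution $U$.
\end{lemma}

\pf Let $G_t$ be the Gaussian measure, possibly degenerate, with mean $tb$ and covariance $2ta$. For $n\ge1$ let
\[
\pi_n=\int_0^\infty ne^{-(n+c)t}G_t\,dt.
\]
This is a measure of mass at most one. Its Fourier transform is $n/(n+c+a\xi\cdot\xi+ib\cdot\xi)$, the reciprocal of the symbol of $1-L^*/n$. By testing and Fubini's theorem, $(1-L^*/n)(\pi_n*f)=f$ for bounded Borel $f$, and $\pi_n*(f-L^*f/n)=f$ if $L^*f$ is also bounded. Fubini's theorem also shows that convolution with $\pi_n$ preserves inequalities that hold almost everywhere.

Fix $n$, and define
\[
p^{(0)}=0,\qquad p^{(k+1)}=\pi_n*\big(w+(p^{(k)}-1)_+\big).
\]
These functions increase with $k$, and they are lower semicontinuous by Fatou's lemma. If $U$ is a supersolution and $p^{(k)}\le1+nU$, then
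\[
p^{(k+1)}\le\pi_n*(w+nU)\le\pi_n*(1+nU-L^*U)\le1+nU.
\]
Supersolutions exist, so $u_n=\frac1n\sup_kp^{(k)}$ is bounded and lower semicontinuous, and
\begin{equation}\label{least}
u_n\le U+1/n\quad\text{for every supersolution }U.
\end{equation}
Let $k\to\infty$ in the recursion and apply $1-L^*/n$. The result is
\begin{equation}\label{penal}
w+L^*u_n=\min(nu_n,1).
\end{equation}

By \eqref{penal}, each $u_m$ is itself a supersolution, so $u_n\le u_m+1/n$ for all $m$ and $n$. Hence $u_n$ converges in $L^\infty$ to some $u\ge0$, and $u_n\le u+1/n$. This shows that $u=\sup_n(u_n-1/n)_+$, which is a lower semicontinuous representative. By \eqref{least}, $u$ is below every supersolution, so it has bounded support by Lemma~\ref{super}.

The functions in \eqref{penal} lie between zero and one and converge as distributions to $\rho=w+L^*u$. So $0\le\rho\le1$, and the convergence is weak-$*$ in $L^\infty$. On $\{u>0\}$ they tend to one almost everywhere, so $\rho=1$ there.\qed

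\subsubsection{The result is a set}

\begin{lemma}\label{isaset}
For this odometer, $\rho$ is the indicator of $\{w>0\}\cup\{u>0\}$.
\end{lemma}

\pf Write $a=\sum_je_je_j^{T}$ for some vectors $e_j$, and let $\partial_e=e\cdot\nabla$. Both $u$ and $(L^*+c)u$ are in $L^2$. The symbol of $L^*+c$ has real part $-\sum_j(e_j\cdot\xi)^2$ and imaginary part $-b\cdot\xi$. By Plancherel's theorem, $\partial_bu$, $\partial_{e_j}u$ and $\partial_{e_j}^2u$ are all in $L^2$.

If $f$ and $\partial_ef$ are in $L^2$ and $e\ne0$, then $f$ has a version that is locally absolutely continuous on almost every line parallel to $e$. So $\partial_ef=0$ almost everywhere on $\{f=0\}$. Apply this to $u$ and then to each $\partial_{e_j}u$. We find that $L^*u=0$ on $\{u=0\}$. On that set $\rho=w$, which is an integer between zero and one. Off that set $\rho=1$.\qed

\medskip
The set in this lemma is open and bounded, so Theorem~\ref{odometer} is proved.

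\subsection{The sum is admissible}

\noindent\textbf{Definition.} The sum $A\oplus_LB$ is the set that Theorem~\ref{odometer} gives for the weight $\one_A+\one_B$.

\begin{theorem}\label{admissible}
The sum $\oplus_L$ is admissible. It conserves measure if and only if $L$ is a parking generator or $c=0$.
\end{theorem}

\pf Inclusion is part of Theorem~\ref{odometer}, and translation invariance follows from uniqueness.

Let $u_1$ be the odometer for $\one_A+\one_B$ and $u_2$ the odometer for $\one_{A\oplus_LB}+\one_C$. With $Q=(A\oplus_LB)\oplus_LC$, we have
\[
\one_Q=\one_A+\one_B+\one_C+L^*(u_1+u_2),
\]
and both $u_1$ and $u_2$ vanish outside $Q$. So $u_1+u_2$ is the odometer for $\one_A+\one_B+\one_C$. The other bracketing leads to the same weight, and uniqueness gives associativity.

Taking $\varphi=1$ in \eqref{test}, we get
\[
\lambda(A\oplus_LB)=\lambda(A)+\lambda(B)-c\int u_1\,dx,
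\]
where $c$ is read as zero for a parking generator. If $A$ and $B$ overlap, then $u_1$ is not zero. This proves the remaining claims.\qed

\section{Every admissible sum has a generator}

From here through Section~\ref{recover}, $\oplus$ is an arbitrary admissible sum. We use Lemmas~\ref{basic} and~\ref{inflation} freely. The first two subsections pick off the parking sums and the union, and a game takes care of everything else.

\subsection{Adding a point to itself}

Consider the compact set
\[
K=\bigcap_{r>0}\overline{B_r\oplus B_r}.
\]
It contains the origin. Any other point in it gives away the whole sum.

\begin{lemma}\label{parking}
If $K$ contains a point $v\ne0$, then $\oplus$ is $\oplus_L$ for the parking generator with step $v$.
\end{lemma}

\pf For $r,t>0$ we have $B_t(v)\subseteq(B_r\oplus B_r)^t\subseteq B_{r+t}\oplus B_{r+t}$. Let $r\to0$ to get $B_t(v)\subseteq B_t\oplus B_t$. If $t<|v|/2$, then the disjoint balls $B_t$ and $B_t(v)$ use up all the available measure, so
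\[
B_t\oplus B_t=B_t\cup B_t(v)=B_t\oplus B_t(v).
\]
Thus $H\oplus H=H\oplus(H+v)$ for every small ball $H$. This identity passes to finite disjoint unions of small balls by commutativity and associativity. It then passes to all $H$ by Vitali's theorem and continuity.

If $H\subseteq T$ are tame, it follows that
\[
T\oplus H=(T\setminus H)\oplus H\oplus H=T\oplus(H+v).
\]
Given tame sets $A$ and $B$, put $T_0=A\cup B$, $H_0=A\cap B$, and
\[
T_{n+1}=T_n\cup(H_n+v),\qquad H_{n+1}=T_n\cap(H_n+v).
\]
By Lemma~\ref{basic}(c), $A\oplus B=T_n\oplus H_n$ for every $n$. The set $H_n$ lies both in $H_0+nv$ and in the bounded set $A\oplus B$. So $H_m$ is empty for some $m$, and $A\oplus B=T_m$.

Each step adds $L^*\one_{H_n}$ to the function $\one_{T_n}+\one_{H_n}$. Therefore $u=\sum_{n<m}\one_{H_n}$ satisfies $\one_{T_m}=\one_A+\one_B+L^*u$, and it vanishes outside $T_m$. So $A\oplus B=A\oplus_LB$ for tame sets, and hence for all sets.\qed

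\medskip
We may now assume that $K=\{0\}$. Let
\[
\omega(h)=\max\{|y|:y\in\overline{B_h\oplus B_h}\}.
\]
Then $\omega(h)\ge h$. The compact sets that define $K$ are nested, so $\omega(h)\to0$ as $h\to0$. The sum of any two subsets of $B_h(x)$ lies in $B_{\omega(h)}(x)$.

\subsection{How much mass gets lost}

\subsubsection{Overflow and loss}

For tame sets $C$ and $H$, define the \emph{overflow} and the \emph{loss} by
\[
O(C,H)=(C\oplus H)\setminus C,\qquad
\ell(C,H)=\lambda(C)+\lambda(H)-\lambda(C\oplus H).
\]
The overflow is tame and has measure $\lambda(H)-\ell(C,H)$, so $0\le\ell(C,H)\le\lambda(H)$. We have $C\oplus H=C\oplus O(C,H)$. Adding $G\setminus C$ to both sides gives
\begin{equation}\label{replace}
G\oplus H=G\oplus O(C,H)\qquad\text{whenever }G\supseteq C.
\end{equation}

By Lemma~\ref{basic}(b), the loss can only increase when $C$ increases. Also, for disjoint $H$ and $H'$,
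\begin{equation}\label{cocycle}
\ell(C,H\cup H')=\ell(C,H)+\ell(C\oplus H,H').
\end{equation}
These two facts show that, for disjoint $H$ and $H'$,
\begin{equation}\label{subadd}
\lambda(O(C,H\cup H'))\le\lambda(O(C,H))+\lambda(O(C,H')).
\end{equation}

\subsubsection{Exit measures}

For $0<r\le h$, let $\nu_{h,r}$ be Lebesgue measure on $O(B_h,B_r)$, divided by $\lambda(B_r)$. It has mass at most one and is supported in the compact shell $h\le|y|\le\omega(h)$. For each $h$, fix a sequence $\mathcal R_h$ of radii in $(0,h]$, tending to zero, along which $\nu_{h,r}$ converges weakly. Call the limit $\nu_h$, and put
\[
\kappa(h)=1-\nu_h(\R^d)=\lim_{r\to0,\ r\in\mathcal R_h}\frac{\ell(B_h,B_r)}{\lambda(B_r)}.
\]
The fraction $\kappa(h)$ was measured on concentric balls, but it controls the loss for all shapes.

\begin{lemma}\label{loss}
If $C,H$ are tame and $C\oplus H$ has diameter at most $h$, then $\ell(C,H)\le\kappa(h)\lambda(H)$.
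\end{lemma}

\pf Let $\varepsilon>0$. Fill all but $\varepsilon$ of $H$ with disjoint balls $D_1,\dots,D_m$, using only radii $r\in\mathcal R_h$ for which $\ell(B_h,B_r)\le(\kappa(h)+\varepsilon)\lambda(B_r)$. Let $x_j$ be the center of $D_j$. The set $C_j=C\oplus D_1\oplus\dots\oplus D_{j-1}$ lies in $C\oplus H$, which lies in $B_h(x_j)$. By \eqref{cocycle},
\begin{align*}
\ell(C,H)&\le\varepsilon+\sum_j\ell(C_j,D_j)\le\varepsilon+\sum_j\ell(B_h(x_j),D_j)\\
&\le\varepsilon+(\kappa(h)+\varepsilon)\lambda(H).
\end{align*}
Let $\varepsilon\to0$.\qed

\medskip
In particular $\kappa(h')\le\kappa(h)$ whenever $2\omega(h')\le h$. So, as $h\to0$,
\[
\kappa(h)\to\kappa_0:=\inf_{t>0}\kappa(t).
\]

\begin{lemma}\label{union}
If $\kappa_0>0$, then $A\oplus B=A\cup B$ for all $A$ and $B$.
\end{lemma}

\pf For $t>0$, let $g(t)\in[0,1]$ be the least constant such that $\lambda(O(T,H))\le g(t)\lambda(H)$ for all tame $T,H$ with $H^t\subseteq T$. We claim that
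\begin{equation}\label{decay}
g(t+\delta)\le(1-\kappa_0)g(t)\qquad\text{for all }t,\delta>0.
\end{equation}
Suppose that $H^{t+\delta}\subseteq T$. Choose $h$ with $\omega(h)\le\delta$, and let $\varepsilon>0$. Take a ball $D=B_r(x)\subseteq H$ with $r\in\mathcal R_h$, and let $E=O(B_h(x),D)$. Both $B_h(x)$ and $E^t$ lie in $B_{t+\delta}(x)\subseteq T$. By \eqref{replace}, $T\oplus D=T\oplus E$. So if $r$ is small enough, independently of $x$,
\[
\lambda(O(T,D))=\lambda(O(T,E))\le g(t)\lambda(E)\le g(t)(1-\kappa_0+\varepsilon)\lambda(D).
\]
Fill all but $\varepsilon$ of $H$ with such balls, use \eqref{subadd}, and let $\varepsilon\to0$. This proves \eqref{decay}.

It follows that $g(t)\le(1-\kappa_0)^{n-1}g(t/n)$ for every $n$, so $g(t)=0$. Thus $T\oplus H=T$ whenever $T,H$ are tame and some inflation of $H$ lies in $T$. By continuity the same is true whenever $H\subseteq T$. Lemma~\ref{basic}(c) finishes the proof.\qed

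\medskip
The union is $\oplus_L$ for $L\varphi=-\varphi$, with odometer $\one_{A\cap B}$. So the case that remains, and that we assume through Section~\ref{recover}, is
\begin{equation}\label{local}
\omega(h)\to0\quad\text{and}\quad\kappa(h)\to0\qquad\text{as }h\to0.
\end{equation}

\subsection{Reading off the generator}

Let
\[
\tau(h)=\frac12\int|y|^2\,d\nu_h+\Big|\int y\,d\nu_h\Big|+\kappa(h).
\]
This is positive, since $\nu_h$ has no mass at the origin and $\kappa(h)=1$ if $\nu_h=0$. Choose a sequence $h_n\to0$ along which the bounded quantities
\[
\frac1{2\tau(h)}\int y_iy_j\,d\nu_h,\qquad\frac1{\tau(h)}\int y\,d\nu_h,\qquad\frac{\kappa(h)}{\tau(h)}
\]
converge, and call the limits $a_{ij}$, $b$ and $c$. The matrix $a$ is positive semidefinite, $c\ge0$, and $\tr a+|b|+c=1$. So these are the coefficients of a differential generator $L$.

For $s\in C^\infty(\R^d)$, expand $s(x+y)$ to second order in $y$. The remainder has integral $O(\int|y|^3\,d\nu_h)=O(\omega(h)\tau(h))$. Therefore
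\begin{equation}\label{dynkin}
\frac1{\tau(h_n)}\Big(\int s(x+y)\,d\nu_{h_n}(y)-s(x)\Big)\to Ls(x)
\end{equation}
uniformly on compact sets. We made several choices of subsequence, but there is no need to compare them: we will prove that $\oplus=\oplus_L$ for this $L$.

\subsection{A chipped cookie cutter}

We now know what happens to a tiny ball $D$ when we press it against a larger concentric ball $C$. To use \eqref{replace} in a sum $T\oplus D$, though, the set that we press against must lie in $T$. Near the edge of $T$ we have to make do with the chipped ball $C\cap T$, whose shape is arbitrary. The next lemma bounds the effect of the chip by the mass that lands outside $T$.

\begin{lemma}\label{chipped}
Let $T$ be tame, and let $D=B_r(x)$ and $C=B_h(x)$ with $r\le h$. Put
\[
E=O(C,D),\quad E'=O(C\cap T,D),\quad H=E'\cap T,\quad N=E'\setminus T.
\]
Then $T\oplus D=(T\cup N)\oplus H$. The sets $E$ and $E'$ lie in $B_{\omega(h)}(x)$, we have $H\subseteq E$, and
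\[
0\le\lambda(N)-\lambda(E\setminus H)\le\kappa(2\omega(h))\,\lambda(N).
\]
\end{lemma}

\pf By \eqref{replace}, $G\oplus D=G\oplus H\oplus N$ for every $G\supseteq C\cap T$. Taking $G=T$ gives the first claim.

The set $H$ lies in $T$ and misses $C\cap T$, so it misses $C$. Taking $G=C$ therefore gives
\[
C\cup E=C\oplus D=(C\cup H)\oplus N.
\]
It follows that $H\subseteq E$, and that $E$ and $E'$ lie in $C\oplus D\subseteq B_{\omega(h)}(x)$. Comparing measures, we get
\[
\ell(C\cup H,N)=\lambda(H)+\lambda(N)-\lambda(E)=\lambda(N)-\lambda(E\setminus H).
\]
The diameter of $C\oplus D$ is at most $2\omega(h)$, so Lemma~\ref{loss} gives the last claim.\qed

\begin{corollary}\label{error}
If $s$ is smooth, and $|s|\le M$ and $|\nabla s|\le M$ on $B_{\omega(h)}(x)$, then
\[
\int_{E'}s-\int_Es\le M\eta(h)\lambda(N),\qquad\text{where }\eta(h)=2\omega(h)+\kappa(2\omega(h)).
\]
\end{corollary}

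\pf The left side is $\int_Ns-\int_{E\setminus H}s$. Replacing $s$ by the constant $s(x)$ changes each integral by at most $M\omega(h)\lambda(N)$. What remains is $s(x)(\lambda(N)-\lambda(E\setminus H))$.\qed

\medskip
By \eqref{local}, $\eta(h)\to0$ as $h\to0$.

\subsection{Playing the game}

Our aim is the following quadrature inequality.

\begin{theorem}\label{quadrature}
Let $A$ and $B$ be tame, and let $Q=A\oplus B$. If $s\in C^\infty(\R^d)$ and $Ls\le0$ on $\overline Q$, then
\[
\int_Qs\,dx\le\int_As\,dx+\int_Bs\,dx.
\]
\end{theorem}

The proof is a variant of the smash game of \cite{cairns}, and takes up this subsection.

\subsubsection{Setting up}

By adding a small multiple of the function in Lemma~\ref{barrier} and passing to the limit, we may assume that $Ls<0$ on $\overline Q$. Let $M$ bound $|s|$ and $|\nabla s|$ on $Q^1$, and let $\varepsilon>0$.

Fix $h=h_n$ with $n$ large. Then $\omega(h)\le1$, and by \eqref{dynkin} there is $\gamma>0$, depending on $h$, such that
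\[
\int s(x+y)\,d\nu_h(y)-s(x)\le-2\gamma\qquad\text{for all }x\in\overline Q.
\]
The functions $s(x+\cdot)$ with $x\in\overline Q$ form a compact subset of $C(\overline{B_1})$, so the weak convergence of $\nu_{h,r}$ to $\nu_h$ is uniform on them. Hence, for all small enough $r\in\mathcal R_h$,
\begin{equation}\label{ideal}
\int_{O(B_h(x),B_r(x))}s-\int_{B_r(x)}s\le-\gamma\lambda(B_r)\qquad\text{for all }x\in\overline Q.
\end{equation}
Call these radii \emph{allowed}.

A position in the game consists of a tame set $T$, the \emph{table}, and a finite list of tame sets, the \emph{hand}. The \emph{current sum} is the sum of all of these sets. The \emph{score} is the total of the integrals of $s$ over each of them. We begin with $A$ as the table and $B$ as the only set in the hand.

\subsubsection{The two moves}

\begin{itemize}
\item Crumble. Replace a set in the hand by finitely many disjoint balls inside it, with allowed radii, and throw the rest away.
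\item Press. Take a ball $D=B_r(x)$ in the hand with an allowed radius, and form $H$ and $N$ as in Lemma~\ref{chipped}. Replace $D$ by $H$ and replace $T$ by $T\cup N$.
\end{itemize}

Suppose that a crumble throws away measure $\delta$. By Lemma~\ref{basic}, the current sum is replaced by a subset and loses at most $\delta$ in measure. A press does not change the current sum, by Lemma~\ref{chipped}. So every set in the game lies in $Q$, and every ball in the hand has its center in $\overline Q$.

A crumble raises the score by at most $M\delta$. By \eqref{ideal} and Corollary~\ref{error}, a press changes the score by
\begin{equation}\label{press}
\int_{E'}s-\int_Ds\le-\gamma\lambda(D)+M\eta(h)\lambda(N).
\end{equation}
Neither move increases the total of the measures of the sets in play, because $\lambda(E')\le\lambda(D)$. So the score never falls below $-M(\lambda(A)+\lambda(B))$.

\subsubsection{The hand runs out}

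We play in rounds. In round $k=1,2,\dots$, crumble every set in the hand, throwing away at most $\varepsilon2^{-k}$ in total. Then press each of the resulting balls once, one after another.

After $k$ rounds, let $T_k$ be the table, $m_k$ the total measure of the sets in the hand, $I_k$ the score, and $P_k$ the total measure of all the balls pressed so far. The sets $N$ from different presses are disjoint subsets of $Q$, since each one joins the table and stays there. Adding up \eqref{press}, we get
\begin{equation}\label{score}
I_k+\gamma P_k\le I_0+M\varepsilon+M\eta(h)\lambda(Q).
\end{equation}
The score is bounded below, so $P_k$ is bounded. But $P_k\ge m_0+\dots+m_{k-1}-\varepsilon$. Therefore $m_k\to0$.

The measure of the current sum is at least $\lambda(Q)-\varepsilon$ and at most $\lambda(T_k)+m_k$. So $\lambda(Q\setminus T_k)\le\varepsilon+m_k$, and
\[
\int_Qs\le\int_{T_k}s+M(\varepsilon+m_k)\le I_k+M(\varepsilon+2m_k).
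\]
Use \eqref{score} and let $k\to\infty$ to get
\[
\int_Qs\le\int_As+\int_Bs+2M\varepsilon+M\eta(h)\lambda(Q).
\]
Finally, let $\varepsilon\to0$ and $h=h_n\to0$. This proves Theorem~\ref{quadrature}.\qed

\subsection{Recovering the odometer}\label{recover}

\begin{lemma}\label{identify}
Under assumption \eqref{local}, the sum $\oplus$ is $\oplus_L$.
\end{lemma}

\pf Let $A$ and $B$ be tame and not both empty. Put $Q=A\oplus B$ and $w=\one_A+\one_B$. The restrictions of $L\varphi$ to $\overline Q$, for $\varphi\in C^\infty(\R^d)$, form a subspace $V$ of $C(\overline Q)$. By Theorem~\ref{quadrature}, the formula
\[
\Lambda(L\varphi)=\int(\one_Q-w)\varphi\,dx
\]
gives a well-defined positive linear functional on $V$. By Lemma~\ref{barrier}, $V$ contains a function that is at least one on $\overline Q$. So $f\mapsto\inf\{\Lambda(g):g\in V,\ g\ge f\}$ is finite and sublinear on $C(\overline Q)$, and the Hahn--Banach theorem extends $\Lambda$ to a positive functional on that space. This gives a finite measure $\mu\ge0$ on $\overline Q$ with
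\[
L^*\mu=\one_Q-w.
\]

Let $\mu_\delta$ be its mollifications by nonnegative kernels, all supported inside one ball $B_R$. They satisfy $L^*\mu_\delta\ge-2$. Apply Lemma~\ref{barrier} to $L^*$ to get $\psi\ge0$ with $L^*\psi\le-1$ on $\overline{B_R}$. The function $z=\mu_\delta-3\psi$ has $L^*z\ge1$ in $B_R$, so it cannot have a positive maximum there. It is at most zero on $\partial B_R$. Hence $\mu_\delta\le3\psi$ on $B_R$, and $\mu$ has a bounded density $u\ge0$.

This density vanishes outside $\overline Q$, and $Q$ is tame by Lemma~\ref{inflation}. So $u$ is an odometer for $w$ with $\rho=\one_Q$, which means that $Q=A\oplus_LB$. The two admissible sums agree on tame sets, so they are equal.\qed

\subsection{Conclusion}

\subsubsection{The complete list}

\begin{theorem}\label{main}
A sum is admissible if and only if it is $\oplus_L$ for a differential or parking generator $L$. Two generators give the same sum if and only if one is a positive multiple of the other. The sum conserves measure if and only if $L$ is a parking generator or $c=0$.
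\end{theorem}

\pf The first and last statements follow from Theorem~\ref{admissible} and Lemmas~\ref{parking}, \ref{union} and~\ref{identify}. Multiplying a differential generator by a positive constant only rescales the odometer. It remains to recover $L$ from the sum.

For the parking generator with step $v$ and $r<|v|/2$, the odometer of $2\one_{B_r}$ is $\one_{B_r}$, so
\begin{equation}\label{twoballs}
B_r\oplus_LB_r=B_r\cup B_r(v).
\end{equation}
This determines $v$. No differential generator satisfies \eqref{twoballs}. If one did, we could take $\varphi=0$ near $\overline{B_r}$ and $\varphi=1$ near $\overline{B_r(v)}$ in \eqref{test}, and get $\lambda(B_r)=-c\int_{B_r(v)}u\le0$.

Now suppose that differential generators $L$ and $L'$ give the same sum. It is not a parking sum, so $K=\{0\}$ by Lemma~\ref{parking}, and $\omega(r)\to0$. Let $u_r$ and $u_r'$ be the two odometers of $2\one_{B_r}$. They are nonzero and vanish outside $B_{\omega(r)}$. By \eqref{test},
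\[
\int u_r\,L\varphi\,dx=\int u_r'\,L'\varphi\,dx
\]
for all smooth $\varphi$. Divide by $\int(u_r+u_r')$, and let $r\to0$ along a sequence on which $\int u_r/\int(u_r+u_r')$ has a limit $t\in[0,1]$. We get $tL\varphi(0)=(1-t)L'\varphi(0)$ for all $\varphi$, so $tL=(1-t)L'$. Neither operator is zero, so $0<t<1$.\qed

\subsubsection{Which symmetries force uniqueness}

\begin{corollary}\label{symmetry}
Let $\Gamma$ be a subgroup of $O(d)$. If $\Gamma$ is nontrivial and acts irreducibly on $\R^d$, then the $\Gamma$-invariant admissible sums are the union and the sums $\oplus_{\Delta-k^2}$ with $k\ge0$. Of these, only $\oplus_\Delta$ conserves measure. For every other $\Gamma$, there is more than one $\Gamma$-invariant admissible sum that conserves measure.
\end{corollary}

\pf Conjugating $\oplus_L$ by $S\in O(d)$ replaces $(a,b,c)$ by $(SaS^T,Sb,c)$, or $v$ by $Sv$. It does not change $\tr a+|b|+c$. So by Theorem~\ref{main}, the sum is invariant under $S$ exactly when $S$ fixes these data.

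A nontrivial irreducible group fixes no nonzero vector, which rules out parking and forces $b=0$. The eigenspaces of $a$ are invariant, so $a$ is a multiple of the identity. This gives the list.

If $\Gamma$ is trivial, every parking sum is invariant. If it is reducible, take $b=0$, $c=0$, and let $a$ be the orthogonal projection onto a proper nonzero invariant subspace. In both cases we have a second example besides $\oplus_\Delta$.\qed

\medskip
The symmetry group of the cube is nontrivial and irreducible. Together with Lemma~\ref{compare}, this recovers the main theorem of \cite{cairns}. The extension to other groups mentioned in a footnote there corresponds to the irreducible case, and the corollary shows that uniqueness goes no further.

A single equation can also do the job of both symmetry and conservation.

\begin{corollary}\label{oneball}
If an admissible sum has $B_1\oplus B_1=B_{2^{1/d}}$, then it is $\oplus_\Delta$.
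\end{corollary}

\pf Let $L$ be its generator and $u$ the odometer of $w=2\one_{B_1}$. Then $\int u>0$, and $\rho-w$ is radial with integral zero. For a parking generator, $\varphi=x_i$ in \eqref{test} would give $v_i=0$ for all $i$. So $L$ is differential. Taking $\varphi=1$ gives $c=0$, and then $\varphi=x_i$ gives $b=0$. Finally, $\varphi=x_ix_j$ shows that $a$ is a multiple of the identity.\qed

\subsubsection{Concentric balls}

Call a sum \emph{continuous} if it is jointly continuous for the distance $\lambda(A\mathbin\triangle A')$. In \cite[Section 3.8.2]{cairns}, conservation of measure is replaced by continuity and a rule
\[
B_r\oplus B_t=B_{f(r,t)}\qquad\text{for }r,t\ge0.
\]
The smash sum has $f(r,t)=(r^d+t^d)^{1/d}$ and the union has $f(r,t)=\max(r,t)$. Cairns asks whether the first rule determines the sum, and whether any other rules are possible. We begin with the second question.

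\begin{theorem}\label{newrules}
For $k\ge0$, let $F_k(r)=\int_{B_r}e^{kx_1}\,dx$. The sum $\oplus_{\Delta-k^2}$ is monotone, commutative, associative, continuous, and invariant under all isometries. It adds concentric balls by the rule
\[
f_k(r,t)=F_k^{-1}\big(F_k(r)+F_k(t)\big).
\]
These rules are all different, and none of them is the maximum.
\end{theorem}

\pf The listed properties come from Theorem~\ref{admissible}, Lemma~\ref{basic} and Corollary~\ref{symmetry}. The rule is clear if a radius is zero, so let $0<t\le r$ and $w=\one_{B_r}+\one_{B_t}$.

The odometer $u$ has bounded Laplacian, so we can take it to be continuous, and it is radial by uniqueness. Every component of $\{u>0\}$ meets $B_t$. Otherwise we would have $\Delta u=k^2u+1-w\ge0$ in that component and $u=0$ on its boundary, against the maximum principle. So the radial open set $Q=B_r\cup\{u>0\}$ is connected and contains the origin, and it must be a ball. Taking $\varphi=e^{kx_1}$ in \eqref{test} gives its radius.

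Since $F_k$ is strictly increasing, $f_k(r,t)>r$. If $f_k(r,t)=f_{k'}(r,t)$, then \eqref{test} with $\varphi=e^{k'x_1}$ gives $0=(k'^2-k^2)\int ue^{k'x_1}\,dx$, so $k=k'$.\qed

\medskip
In the first question there is no hypothesis on the measure of a sum, so we have to prove one before we can use the list.

\begin{theorem}\label{concentric}
The smash sum $\oplus_\Delta$ is the only monotone, commutative, associative, translation invariant and continuous sum with $B_r\oplus B_t=B_{(r^d+t^d)^{1/d}}$ for all $r,t\ge0$.
\end{theorem}

The conventions of \cite{cairns} make no difference here. Continuity makes the operation respect null sets, and the rule for balls together with monotonicity makes it bounded.

\medskip
\pf The smash sum has these properties by Theorem~\ref{newrules} with $k=0$. Let $\oplus$ be any sum that has them. It increases in both variables and contains its summands. By Corollary~\ref{oneball}, we only need to show that it does not gain measure.

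We first claim that
\begin{equation}\label{cover}
B_R\subseteq\bigoplus_{i=1}^mB_{r_i}(x_i)\quad\text{implies}\quad R^d\le\sum_{i=1}^mr_i^d.
\end{equation}
Add $n^d$ copies of each side of the inclusion, and regroup the terms. With $\delta=\max_i|x_i|$, this gives
\[
B_{nR}\subseteq\bigoplus_iB_{nr_i}(x_i)\subseteq\bigoplus_iB_{nr_i+\delta}.
\]
The balls on the right are concentric, so $(nR)^d\le\sum_i(nr_i+\delta)^d$. Divide by $n^d$ and let $n\to\infty$ to get \eqref{cover}.

Next, for any $\varepsilon>0$, a compact set $F$ can be covered by finitely many open balls of total measure at most $\lambda(F)+\varepsilon$. To see this, take an open neighborhood of $F$ with nearly the same measure, and fill it up to a null set with countably many disjoint balls. Cover the null set by balls of small total measure, and pass to a finite subcover.

Let $A$ and $B$ be tame, and choose $R$ so that $Q=A\oplus B\subseteq B_R$. Cover each of the three compact sets $\overline A$, $\overline B$ and $\overline{B_R}\setminus Q$ in this way. Let $W_1,W_2,W_3$ be the sums of the balls in the three covers. Then $W_1\oplus W_2\supseteq Q$ and $W_3\supseteq B_R\setminus Q$, so $W_1\oplus W_2\oplus W_3$ contains $B_R$. By \eqref{cover},
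\[
\lambda(B_R)\le\lambda(A)+\lambda(B)+\big(\lambda(B_R)-\lambda(Q)\big)+3\varepsilon.
\]
Hence $\lambda(A\oplus B)\le\lambda(A)+\lambda(B)$ for tame sets. Continuity extends this to all bounded open sets.\qed

\rk Cairns also asks for a version of the smash sum that satisfies the requirements literally and is literally $A\cup B$ on disjoint sets. The formula $A\cup B\cup\{u>0\}$ of \cite{lp}, with $u$ the continuous odometer, already does this. For disjoint sets $u=0$. Commutativity and the symmetries follow from uniqueness of $u$, and monotonicity from its minimality in Lemma~\ref{exists}. For associativity, the proof of Theorem~\ref{admissible} shows that both bracketings give the union of $A$, $B$, $C$ and the set where the odometer of $\one_A+\one_B+\one_C$ is positive.

\subsubsection{Questions that remain}

Can the bound on measure in Theorem~\ref{main} be replaced by continuity together with the rule that disjoint sets add to their union?

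By Corollary~\ref{symmetry}, the functions $f_k$ and the maximum are the only rules for concentric balls among admissible sums with cubic symmetry. We do not know whether a continuous sum that gains measure can obey some other rule.

Finally, we have not treated the question in \cite{cairns} about Riemannian manifolds. The set identities in Lemma~\ref{chipped} use no invariance, so they are available there. What is missing is a replacement for the inflation inclusion, which we used to rule out jumps and to show that sums of tame sets are tame.

\end{document}
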